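# Birkhoff spectra of typical countably generated self-affine sets with arbitrary linear parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Reeve computed the Birkhoff spectra of almost every countably generated self-affine set whose singular value function is quasi-multiplicative. We determine the spectra of bounded potentials for arbitrary invertible linear parts satisfying the usual norm bound. In this generality their formula is false and has to be modified. One full-measure set of translations works for all potentials and all levels at once. For unbounded potentials we obtain a simultaneous formula for a class containing all completely reducible systems, and we show that none exists for general systems. We also answer a question of Käenmäki and Morris: the typical limit set always attains the upper affinity dimension, truncated at the ambient dimension, even when its finite subsystems do not approach that value.

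## 1. Introduction

### 1.1 Setting

Let $I=\{1,\dots,N\}$ with $N\ge2$, or $I=\mathbb N$. Let $\Sigma=I^{\mathbb N}$, with shift $\sigma$, and let $I^*$ be the set of finite words, including the empty word. We write $[w]$ for a cylinder, $x|n$ for a prefix, and $x\wedge y$ for the longest common prefix. Throughout, the matrices $T_i\in GL_d(\mathbb R)$ satisfy
$$\rho:=\sup_{i\ne j}\big(\|T_i\|+\|T_j\|\big)<1. \tag{1}$$
This holds if $\sup_i\|T_i\|<1/2$. Put $T_w=T_{w_1}\cdots T_{w_n}$. Give $\mathbf A=([0,1]^d)^I$ the product Lebesgue measure $\mathbb P$, and for $a\in\mathbf A$ let
$$\pi_a(x)=\sum_{n\ge0}T_{x|n}\,a_{x_{n+1}}.$$
The self-affine set is $\pi_a\Sigma$. We write $\dim$ for Hausdorff dimension.

A *weight* is a function $\psi:I^*\to(0,1]$ with $\psi(uv)\le\psi(u)\psi(v)$. It is *quasi-multiplicative* if there are $c\in(0,1]$ and a finite set $\Gamma\subset I^*$ such that
$$\max_{\kappa\in\Gamma}\psi(u\kappa v)\ge c\,\psi(u)\psi(v)\qquad(u,v\in I^*).$$
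For $s=k+\theta$ with $k\in\{0,\dots,d-1\}$ and $\theta\in[0,1]$, the singular value function is the weight
$$\varphi^s(w)=\|\wedge^kT_w\|^{1-\theta}\,\|\wedge^{k+1}T_w\|^{\theta}.$$
**The parameter $s$ always ranges over $[0,d]$**, so all dimensions below are truncated at $d$. We set $\sup\emptyset=0$. Define
$$P(s)=\inf_n\frac1n\log\sum_{w\in I^n}\varphi^s(w),\qquad s_{\rm aff}=\sup\{s:P(s)\ge0\},\qquad s_\infty=\sup\Big\{s:\sum_{i\in I}\varphi^s(i)=\infty\Big\}.$$

Let $\mathcal M$ be the set of invariant probability measures on $\Sigma$. Let $\mathcal E$ be the set of ergodic ones supported on $J^{\mathbb N}$ for some finite $J\subset I$. For $\mu\in\mathcal M$ put
$$H_n(\mu)=-\sum_{w\in I^n}\mu[w]\log\mu[w],\qquad h(\mu)=\lim_n\frac{H_n(\mu)}n,\qquad \Lambda_\mu(\psi)=\lim_n\frac1n\sum_{w\in I^n}\mu[w]\log\psi(w).$$
Both limits are also infima. The Lyapunov dimension is
$$D(\mu)=\sup\{s:\Lambda_\mu(\varphi^s)>-\infty,\ h(\mu)+\Lambda_\mu(\varphi^s)\ge0\}.$$
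This is the usual definition when the entropy and exponents are finite, and it fixes our convention otherwise.

Let $\operatorname{var}_n\phi=\sup\{|\phi(x)-\phi(y)|:x|n=y|n\}$. A potential $\Phi=(\phi_k)_{k\ge1}:\Sigma\to\mathbb R^{\mathbb N}$ is *regular* if, for each $k$, $\operatorname{var}_1\phi_k<\infty$ and $\operatorname{var}_n\phi_k\to0$. It is *bounded* if each $\phi_k$ is bounded. With $S_n\Phi=\sum_{j<n}\Phi\circ\sigma^j$ and $\alpha\in[-\infty,\infty]^{\mathbb N}$, the level set is
$$E_\Phi(\alpha)=\{x:\tfrac1nS_n\Phi(x)\to\alpha\text{ coordinatewise}\}.$$

Call $\alpha$ *attainable* if it lies in the closure of $\{\int\Phi\,d\nu:\nu\in\mathcal E\}$. For other $\alpha$ the level set is empty (see §4.2). For bounded $\Phi$, replacing $\mathcal E$ by $\mathcal M$ gives the same closure [KR, §6.1].

Let $U_q$ be the set of $\beta$ such that, for each $k\le q$, we have $|\beta_k-\alpha_k|<1/q$ if $\alpha_k$ is finite, and $\pm\beta_k>q$ if $\alpha_k=\pm\infty$. Define
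$$\delta(\Phi,\alpha)=\lim_{q\to\infty}\sup\Big\{D(\nu):\nu\in\mathcal E,\ \int\Phi\,d\nu\in U_q\Big\}.$$

### 1.2 Previous results

For finite $I$, the formula $\dim\pi_a\Sigma=s_{\rm aff}$ for almost every $a$ is due to Falconer [F] and Solomyak [S]. See [BSSo] for the condition (1).

Käenmäki and Reeve [KR, Theorems B–D] treat countable $I$. They assume that $\sup_i\|T_i\|<1/2$, that every $\varphi^s$ is quasi-multiplicative, and that $\Phi$ has summable variations. They prove Falconer's formula, and for each fixed $(\Phi,\alpha)$ they compute $\dim\pi_aE_\Phi(\alpha)$ for almost every $a$. For bounded $\Phi$ their answer is
$$\max\Big\{s_\infty,\ \sup\Big\{D(\mu):\mu\in\mathcal M,\ \int\Phi\,d\mu=\alpha\Big\}\Big\}. \tag{2}$$

The other closest results I know of are these.

* Käenmäki and Morris [KM] prove Falconer's formula for countable systems in several cases, including complete reducibility. In general their lower bound is the supremum over finite subsystems, which they show can be smaller than $s_{\rm aff}$. They ask whether the typical dimension can be smaller than $s_{\rm aff}$ [KM, §1.4].
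* Jordan and Simon [JS] find the typical Birkhoff spectrum of finite planar diagonal systems.
* For finite $I$, Feng, Lo and Ma [FLM] show that the projection of a fixed Borel set has an almost surely constant dimension, which they characterise symbolically. The exceptional set depends on the Borel set.
* Bárány, Simon and Śpiewak [BSŚ] (conformal systems) and Bárány and Mohammadpour [BM] (affine systems) obtain, for finite $I$, one exceptional set for all *ergodic measures*. The latter paper deduces the interior of the Lyapunov spectrum for pinching and twisting matrices. This does not suffice for general level sets, which may carry no invariant measure.

A complementary line of work fixes the translations and assumes separation and irreducibility. See [BJKR] for planar Birkhoff spectra and [LPZ] for attractors in $\mathbb R^d$.

### 1.3 The new result

Choose an orthonormal basis in which the $T_i$ are block upper triangular with irreducible diagonal blocks. Let $\tilde T_i$ be the block diagonal part of $T_i$, and let $\tilde\varphi^s$ be the corresponding singular value function. By a construction of Bochi and Morris (Lemma 3), for each $s$ there is a finite family $\mathcal F_s$ of quasi-multiplicative weights with
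$$C_s^{-1}\tilde\varphi^s\le\max_{\psi\in\mathcal F_s}\psi\le\tilde\varphi^s. \tag{3}$$
Fix any such families and put
$$D^*(\mu)=\sup\{s:\text{ some }\psi\in\mathcal F_s\text{ has }\Lambda_\mu(\psi)>-\infty\text{ and }h(\mu)+\Lambda_\mu(\psi)\ge0\}.$$

Call the system *tame* if $\varphi^s/\tilde\varphi^s$ is bounded for each $s$. Completely reducible systems, in particular irreducible or diagonal ones, are tame, because $(T_i)$ is then conjugate to $(\tilde T_i)$. The systems in [KR] are tame and have $D^*=D$ (Lemma 4).

**Theorem 1.** *Assume (1). There is a set $\mathbf A_0\subset\mathbf A$ of full measure, depending only on the matrices, such that the following hold for every $a\in\mathbf A_0$, every regular $\Phi$ and every attainable $\alpha$.*

**(A)** $\dim\pi_a\Sigma=s_{\rm aff}$.

**(B)** *If $\Phi$ is bounded, then*
$$\dim\pi_aE_\Phi(\alpha)=\max\{s_\infty,\delta(\Phi,\alpha)\}=\max\Big\{s_\infty,\ \sup\Big\{D^*(\mu):\mu\in\mathcal M,\ \int\Phi\,d\mu=\alpha\Big\}\Big\}.$$

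**(C)** *If the system is tame, then $\dim\pi_aE_\Phi(\alpha)=\delta(\Phi,\alpha)$. Here $\Phi$ may be unbounded and $\alpha$ may have infinite coordinates.*

**(D)** *In all cases $\dim\pi_aE_\Phi(\alpha)\ge\delta(\Phi,\alpha)$. If $\alpha\in\mathbb R^{\mathbb N}$, then also $\dim\pi_aE_\Phi(\alpha)\le\max\{s_\infty,\delta(\Phi,\alpha)\}$.*

Part (A) answers the question of [KM]. Parts (A) and (B) remove quasi-multiplicativity from Theorems B and D of [KR], and (C) weakens it to tameness in their Theorem C. Summable variations are not needed, and the exceptional set no longer depends on $(\Phi,\alpha)$.

For finite $I$, part (B) covers all matrices satisfying (1), all continuous potentials and all levels, including boundary levels. For any $I$, we may take for $\Phi$ the indicators of all cylinders. The sets $G_\mu$ of $\mu$-generic points then satisfy
$$\dim\pi_aG_\mu=\max\{s_\infty,D^*(\mu)\}\qquad\text{for all }a\in\mathbf A_0,\ \mu\in\mathcal M.$$

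For unbounded potentials on non-tame systems we obtain only the bounds (D). Section 7 shows that no formula valid on a common full-measure set exists in that generality. It also shows that (2) is false without quasi-multiplicativity.

## 2. Linear algebra

Let $\gamma_1\ge\dots\ge\gamma_d$ denote singular values. For $t\le s$ we have the standard inequalities
$$\varphi^s(w)\le\rho^{(s-t)|w|}\varphi^t(w),\qquad \varphi^s(uwv)\ge\gamma_d(T_u)^d\,\varphi^s(w)\,\gamma_d(T_v)^d. \tag{4}$$
Since $\|\tilde T_i\|\le\|T_i\|$, the analogous inequalities hold for $\tilde\varphi^s$.

The first lemma says that the off-diagonal blocks matter in only boundedly many factors of a product. The underlying expansion is familiar from the study of reducible matrix pressure, as in [FK].

**Lemma 2.** *We have $\tilde\varphi^s\le\varphi^s$. With $R=2^{d+1}$, for all $L>R$ and all words $w_1,\dots,w_L$,*
$$\varphi^s(w_1\cdots w_L)\le3^L\max_{S\subset\{1,\dots,L\},\ \#S=R}\ \prod_{l\in S}\varphi^s(w_l)\prod_{l\notin S}\tilde\varphi^s(w_l).$$

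*Proof.* Let the degree of a basis vector be the index of its block, and let the degree of a wedge of basis vectors be the sum of their degrees. This splits $\wedge^k\mathbb R^d$ into at most $2^d$ orthogonal subspaces. We have $\wedge^kT_w=\wedge^k\tilde T_w+N_w$, where the first term preserves degree and $N_w$ strictly lowers it. Hence $\|\wedge^k\tilde T_w\|\le\|\wedge^kT_w\|$ and $\|N_w\|\le2\|\wedge^kT_w\|$.

Expand $\prod_l(\wedge^k\tilde T_{w_l}+N_{w_l})$. Terms with at least $2^d$ factors $N_{w_l}$ vanish. Since $\sum_S2^{\#S}=3^L$, there is a set $S_k$ with $\#S_k\le2^d$ and
$$\|\wedge^kT_{w_1\cdots w_L}\|\le3^L\prod_{l\in S_k}\|\wedge^kT_{w_l}\|\prod_{l\notin S_k}\|\wedge^k\tilde T_{w_l}\|.$$
This remains true when $S_k$ is enlarged. Take $S\supset S_k\cup S_{k+1}$ and use the definition of $\varphi^s$. ∎

The next lemma is due to Bochi and Morris [BoM]; see [KM] for the countable setting. We include the proof.

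**Lemma 3.** *For each $s$ there is a finite family $\mathcal F_s$ of quasi-multiplicative weights satisfying (3).*

*Proof.* Write $s=k+\theta$, $V_1=\wedge^k\mathbb R^d$ and $V_2=\wedge^{k+1}\mathbb R^d$. The Zariski closure $G$ of the semigroup $\{\tilde T_w\}$ in $GL_d(\mathbb R)$ is a group. Its Zariski identity component $G^0$ is normal of finite index, and the cosets of $G^0$ are Zariski irreducible and open in $G$.

The $G$-module $\mathbb R^d$ is semisimple. So are $V_1$ and $V_2$, by Chevalley's theorem that tensor products of finite-dimensional semisimple representations are semisimple in characteristic zero. By Clifford's theorem they remain semisimple over the normal subgroup $G^0$.

Write each $V_j$ as a direct sum of irreducible $G^0$-modules. Each pair of summands, one from each $V_j$, has a finite $G$-orbit $\mathcal O$, which consists of pairs of irreducible $G^0$-modules. Put
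$$\psi_{\mathcal O}(w)=\max_{(Y_1,Y_2)\in\mathcal O}\|\tilde T_w|_{Y_1}\|^{1-\theta}\,\|\tilde T_w|_{Y_2}\|^{\theta},$$
where matrices act through their exterior powers. These functions are weights because $\mathcal O$ is invariant. They satisfy (3) because the norm of an operator is comparable to its largest norm on the summands.

To prove quasi-multiplicativity, fix $Y,Y',Y''\in\mathcal O$ and norm-one linear maps $A_j:Y_j\to V_j$ and $B_j:Y_j''\to Y_j'$, for $j=1,2$. Choose $g_0\in G$ with $g_0Y'=Y$. Every $g\in G^0g_0$ maps $Y'$ to $Y$. By irreducibility of $Y_j$, each of the two Zariski open sets
$$\{g\in G^0g_0:A_jgB_j\ne0\},\qquad j=1,2,$$
is non-empty. Their intersection is therefore non-empty and open, so it contains some $\tilde T_\kappa$.

The set of all data $(Y,Y',Y'',A_j,B_j)$ is compact. Hence there are a finite $\Gamma$ and $c>0$ such that we can always choose $\kappa\in\Gamma$ with $\tilde T_\kappa Y'=Y$ and $\|A_j\tilde T_\kappa B_j\|\ge c$ for both $j$.

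Given $u,v$, let $Y$ and $Y''$ attain the maxima defining $\psi_{\mathcal O}(u)$ and $\psi_{\mathcal O}(v)$, and let $Y'=\tilde T_vY''$. Take for $A_j$ and $B_j$ the normalised restrictions of $\tilde T_u$ and $\tilde T_v$. Then $\psi_{\mathcal O}(u\kappa v)\ge c\,\psi_{\mathcal O}(u)\psi_{\mathcal O}(v)$. ∎

**Lemma 4.**

(i) *If $\nu\in\mathcal E$, then $\Lambda_\nu(\varphi^s)=\Lambda_\nu(\tilde\varphi^s)=\max_{\psi\in\mathcal F_s}\Lambda_\nu(\psi)$.*

(ii) *If $\varphi^s$ is quasi-multiplicative, then $\varphi^s\le C\psi$ for some $\psi\in\mathcal F_s$ and some $C$. Hence, if every $\varphi^s$ is quasi-multiplicative, the system is tame and $D^*=D$.*

*Proof.* (i) On a finite alphabet, $\tilde\varphi^s(w)\ge K^{-|w|}$ for some $K$. For words $w_l$ of length $n$ over that alphabet, Lemma 2 gives
$$\log\varphi^s(w_1\cdots w_L)\le L\log3+Rn\log K+\sum_l\log\tilde\varphi^s(w_l).$$
Integrate, divide by $Ln$, and let first $L\to\infty$ and then $n\to\infty$. Together with $\tilde\varphi^s\le\varphi^s$, this gives the first equality. The second follows from (3) and Kingman's theorem.

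(ii) Let $\mathcal F_s=\{\psi_1,\dots,\psi_p\}$ and suppose the claim fails. For any $\varepsilon>0$ there are words $u_j$ with $\psi_j(u_j)\le\varepsilon\varphi^s(u_j)$. Join them, using connecting words, into a word $v$ with $\varphi^s(v)\ge c^p\prod_l\varphi^s(u_l)$. For every $j$,
$$\psi_j(v)\le\prod_l\psi_j(u_l)\le\varepsilon c^{-p}\varphi^s(v).$$
So $\tilde\varphi^s(v)\le C_s\varepsilon c^{-p}\varphi^s(v)$. Now join $R+1$ copies of $v$ in the same way. Lemma 2 gives
$$c^{R+1}\varphi^s(v)^{R+1}\le3^{R+1}\varphi^s(v)^R\,\tilde\varphi^s(v),$$
which is a contradiction for small $\varepsilon$. ∎

## 3. One exceptional set for uncountably many measures

We need the usual transversality estimate [F, S, BSSo], with a constant independent of the letters.

**Lemma 5.** *There is $C=C(d,\rho)$ such that for all $x\ne y$, all $r>0$ and all $s$,*
$$\mathbb P\{a:|\pi_ax-\pi_ay|\le r\}\le Cr^s/\varphi^s(x\wedge y).$$

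*Proof.* Put $\Delta=2\sqrt d/(1-\rho)$, which bounds the diameter of $\pi_a\Sigma$. Write $x=wx'$ and $y=wy'$, with $i=x_1'\ne j=y_1'$. Then $\pi_ax-\pi_ay=T_wZ$, where $Z=\pi_ax'-\pi_ay'$.

Set $t_i=1-\|T_i\|$, $t_j=-(1-\|T_j\|)$, and $t_l=0$ for the other letters. The matrices $B(z)=\sum_{n\ge0}t_{z_{n+1}}T_{z|n}$ satisfy
$$\|B(z)\|\le\sum_{n\ge0}(1-\|T_{z_{n+1}}\|)\prod_{l\le n}\|T_{z_l}\|\le1.$$
Therefore
$$M:=B(x')-B(y')=(t_i-t_j)\mathrm{Id}+T_iB(\sigma x')-T_jB(\sigma y')$$
satisfies $|Mv|\ge2(1-\rho)|v|$ for all $v$.

Substitute $a_i=t_iv$ and $a_j=b+t_jv$. The Jacobian is at most $1$, and $b\in[0,2/(1-\rho)]^d$. In these coordinates $Z$ is $Mv$ plus a term independent of $v$. By Fubini's theorem, the law of $Z$ has density at most $(1-\rho)^{-2d}$. Finally, the set $\{z:|z|\le\Delta,\ |T_wz|\le r\}$ has volume at most
$$(2\Delta)^d\prod_{l=1}^d\min\{1,r/\gamma_l(T_w)\}\le(2\Delta)^dr^s/\varphi^s(w).\qquad∎$$

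A *rule* consists of:

* a non-empty countable set $\mathcal C$ of *instructions*, labelled by distinct positive integers;
* for each $u\in I^*$ and $\xi\in\mathcal C$, a probability vector $p(\cdot\mid u,\xi)$ on a finite set of non-empty words of equal length.

A sequence $\boldsymbol\xi\in\mathcal C^{\mathbb N}$ defines a measure $\mu_{\boldsymbol\xi}$ on $\Sigma$. It is the law of $v_1v_2\cdots$, where $v_n$ is drawn from $p(\cdot\mid v_1\cdots v_{n-1},\xi_n)$. Its support is the compact set of all possible outcomes.

Call the possible words $v_1\cdots v_n$ the *nodes of generation $n$*. Their cylinders are disjoint, so the mass of a node is the product of the probabilities leading to it. They have length at least $n$, so the masses of cylinders of length $n$ depend only on $\xi_1,\dots,\xi_n$.

Let $\mathcal S_n\subset\mathcal C^n$ consist of the strings whose labels are at most $n$ and which change value at most $\sqrt n$ times. Recording the positions and values of the changes shows that $\#\mathcal S_n\le e^{o(n)}$. Call $\boldsymbol\xi$ *slow* if $\boldsymbol\xi|n\in\mathcal S_n$ for all large $n$.

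**Proposition 6.** *Fix a rule. For almost every $a$ the following holds for all slow $\boldsymbol\xi$ and all $s$. If there is $C$ with*
$$\mu_{\boldsymbol\xi}[w]\le C(1+|w|)\varphi^s(w)\qquad(w\in I^*), \tag{5}$$
*then $\dim\pi_a(\operatorname{supp}\mu_{\boldsymbol\xi})\ge s$.*

The proof compares all these measures with one reference measure. This idea comes from universal coding, and a version of it is used for projections in [BSŚ].

*Proof.* For $\eta\in\mathcal S_n$ choose an infinite extension $\hat\eta$. Let $m$ be the probability measure proportional to
$$\sum_{n:\,\mathcal S_n\ne\emptyset}\frac1{n^2\,\#\mathcal S_n}\sum_{\eta\in\mathcal S_n}\mu_{\hat\eta}.$$
For every slow $\boldsymbol\xi$,
$$\mu_{\boldsymbol\xi}[w]\le e^{o(n)}m[w]\qquad\text{uniformly in }w\in I^n. \tag{6}$$

For rational $t\in(0,d)$ and $M\in\mathbb N$, let $\mathcal G=\mathcal G(t,M)$ be the set of words all of whose prefixes $w$, including the word itself, satisfy $m[w]\le M\varphi^t(w)$. Put
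$$X_n(a)=\sum_{u,v\in\mathcal G\cap I^n}m[u]\,m[v]\ \mathbf 1\big\{|\pi_a(u1^\infty)-\pi_a(v1^\infty)|\le3\Delta\rho^n\big\}.$$
Each event here has probability at most $C'\rho^{tn}/\varphi^t(u\wedge v)$. For $u\ne v$ this is Lemma 5, and for $u=v$ it follows from $\varphi^t(u)\le\rho^{tn}$. Grouping the pairs by $w=u\wedge v$ gives
$$\int X_n\,d\mathbb P\le C'\rho^{tn}\sum_{l=0}^n\ \sum_{w\in\mathcal G\cap I^l}\frac{m[w]^2}{\varphi^t(w)}\le C'M(n+1)\rho^{tn}.$$
So for almost every $a$ we have $\sum_nn^{-3}\rho^{-tn}X_n(a)<\infty$ for all of the countably many pairs $(t,M)$. Fix such an $a$.

Let $\boldsymbol\xi$ be slow, let $\mu=\mu_{\boldsymbol\xi}$ satisfy (5), and take a rational $t\in(0,s)$. We have $\mu\{x:m[x|n]>n^2\mu[x|n]\}\le n^{-2}$. By the Borel–Cantelli lemma, (4) and (5), the ratio $m[x|n]/\varphi^t(x|n)$ is bounded in $n$ for $\mu$-almost every $x$. Hence, for some $M$, the set
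$$K=\{x:x|n\in\mathcal G(t,M)\text{ for all }n\}$$
has positive $\mu$-measure.

Cylinders of length $n$ project to sets of diameter at most $\Delta\rho^n$. So (6) gives
$$(\mu\times\mu)\{(x,y)\in K^2:|\pi_ax-\pi_ay|\le\Delta\rho^n\}\le e^{o(n)}X_n(a)\le e^{o(n)}\rho^{tn}.$$
Thus the projection of $\mu|_K$ has finite $t'$-energy for every $t'<t$, and $\dim\pi_a(\operatorname{supp}\mu)\ge t$. Let $t\uparrow s$. ∎

## 4. Lower bounds

### 4.1 Two kinds of rule, and the set $\mathbf A_0$

**Rule I.** Fix a rational $s\in(0,d)$ and $\psi\in\mathcal F_s$, with quasi-multiplicativity data $c,\Gamma$. An instruction is a finite set $W$ of non-empty words of equal length such that $\sum_{w\in W}\psi(w)\ge\#\Gamma/c$. If there is no such set, discard the pair $(s,\psi)$.

For every word $u$ we have $\sum_{\kappa\in\Gamma}\sum_{w\in W}\psi(u\kappa w)\ge\#\Gamma\,\psi(u)$. So we can fix $\kappa=\kappa(u,W)\in\Gamma$ with
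$$\sum_{w\in W}\psi(u\kappa w)\ge\psi(u).$$
The rule appends $\kappa w$, for $w\in W$, with probability proportional to $\psi(u\kappa w)$.

This probability is at most $\psi(u\kappa w)/\psi(u)$. By induction, every node $u$ satisfies $\mu_{\boldsymbol\xi}[u]\le\psi(u)\le\varphi^s(u)$. Put
$$b(W)=\max_{\kappa\in\Gamma,\ w\in W}\gamma_d(T_{\kappa w})^{-d}.$$
A word $z$ of positive mass lies between a node $u$ of some generation $l-1\le|z|$ and a child $u'$ of $u$. By (4),
$$\mu_{\boldsymbol\xi}[z]\le\varphi^s(u)\le b(\xi_l)\varphi^s(u')\le b(\xi_l)\varphi^s(z). \tag{7}$$

**Rule II.** Fix a rational $s\in(0,s_\infty)$. An instruction is a non-empty word $w$. By (4), $\sum_{i\in I}\varphi^s(uiw)=\infty$ for every $u$. Fix a finite set $J(u,w)\subset I$ over which this sum is at least $1$. The rule appends $iw$, for $i\in J(u,w)$, with probability proportional to $\varphi^s(uiw)$.

A non-empty word $z$ of positive mass lies between $ui$ and $uiw$ for some node $uiw$. There is no branching between these two words, so
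$$\mu_{\boldsymbol\xi}[z]=\mu_{\boldsymbol\xi}[uiw]\le\varphi^s(uiw)\le\varphi^s(z). \tag{8}$$
Sparse insertion of large digits is familiar in the conformal theory (cf. [FJLR]). Here it detects dimension that no finite subsystem sees.

These are countably many rules, and none of them involves $\Phi$ or $\alpha$. **Let $\mathbf A_0$ be the intersection of the full-measure sets that Proposition 6 gives for these rules.**

### 4.2 Concatenation

Fix a regular $\Phi$. For a non-empty word $w$, let $\bar\Phi(w)=(\bar\phi_k(w))_k$ be the average of $\Phi$ over the periodic orbit of $w^\infty$. For $w\in I^n$ and $x\in[w]$,
$$|S_n\phi_k(x)-n\bar\phi_k(w)|\le\sum_{l=1}^n\operatorname{var}_l\phi_k=o(n). \tag{9}$$
In particular, if $x\in E_\Phi(\alpha)$, then $\bar\Phi(x|n)\to\alpha$, so $\alpha$ is attainable.

From now on fix an attainable $\alpha$, and write $E=E_\Phi(\alpha)$ and $\delta=\delta(\Phi,\alpha)$. Define
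$$\mathcal W_n(q)=\{w\in I^n:\bar\Phi(w)\in U_q\},\qquad Q(\psi)=\lim_{q\to\infty}\limsup_{n\to\infty}\frac1n\log\sum_{w\in\mathcal W_n(q)}\psi(w).$$
The limit in $q$ is non-increasing, and $Q(\psi)$ may be infinite. By Birkhoff's theorem and (9), for each $q$ the set $\mathcal W_n(q)$ is non-empty for all large $n$. From (3) and (4),
$$Q(\tilde\varphi^s)=\max_{\psi\in\mathcal F_s}Q(\psi),\qquad Q(\tilde\varphi^t)\ge Q(\tilde\varphi^s)+(s-t)\log(1/\rho)\quad(t<s). \tag{10}$$

For any sequence of real numbers $M_q$ there is a non-decreasing integer sequence $q(n)\to\infty$ such that
$$q(n)\le\sqrt n\quad\text{and}\quad\max_{q\le q(n)}M_q\le\sqrt n\qquad\text{for all large }n.$$
"Sufficiently slowly" below means that this holds for a suitable sequence $(M_q)$. For instance, given any instructions $\xi^{(q)}$, the sequence $(\xi^{(q(n))})_n$ is slow if $q(n)\to\infty$ sufficiently slowly.

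**Lemma 7.** *Let $W_q\subset\mathcal W_{n_q}(q)$ be finite and non-empty, with $n_q\ge q$. Let $\Gamma$ be a finite set of words; if $\Phi$ is bounded, we also allow $\Gamma=I$. Put $\mathcal B_q=\{\kappa w:\kappa\in\Gamma,\ w\in W_q\}$.*

(i) *For each $k$, we have $|v|^{-1}S_{|v|}\phi_k(y)\to\alpha_k$ as $q\to\infty$, uniformly in $v\in\mathcal B_q$ and $y\in[v]$.*

(ii) *If $q(n)\to\infty$ sufficiently slowly, then every sequence $v_1v_2\cdots$ with $v_n\in\mathcal B_{q(n)}$ lies in $E$.*

*Proof.* Each $\phi_k$ is bounded on each cylinder $[i]$. So, under either assumption on $\Gamma$, the prefix $\kappa$ contributes $O(1)$ both to the length and to the Birkhoff sum. Now (9) gives (i).

For (ii), the Birkhoff average at time $|v_1\cdots v_n|$ is a weighted mean of the averages over the blocks. It tends to $\alpha_k$ by (i) and the Stolz–Cesàro theorem, also when $\alpha_k$ is infinite.

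Let $M_q<\infty$ bound $|v|$ and $S_{|v|}|\phi_k|(y)$ for all $v\in\mathcal B_q$, $y\in[v]$ and $k\le q$. For large $n$, an incomplete $n$th block changes the length and the sum by at most $\sqrt n$, while the preceding blocks have total length at least $n-1$. So the averages converge along all times. ∎

### 4.3 The bounds

We use the subadditive variational principle [CFH] in the following form. If $X$ is a non-empty compact set of sequences over a finite alphabet and $\sigma X\subset X$, then
$$\lim_n\frac1n\log\sum_{w\in I^n,\ [w]\cap X\ne\emptyset}\varphi^s(w)=\max\{h(\nu)+\Lambda_\nu(\varphi^s):\nu\in\mathcal M,\ \nu(X)=1\}.$$
The functional on the right is affine and upper semicontinuous, so an ergodic measure attains the maximum.

**Lemma 8.** *If $s\in(0,d)$ is rational and $Q(\tilde\varphi^s)>0$, then $\dim\pi_aE\ge s$ for all $a\in\mathbf A_0$, and $\delta\ge s$.*

*Proof.* Choose $\psi\in\mathcal F_s$ with $Q(\psi)>0$. For each $q$ there are $n_q\ge q$ and a finite set $W_q\subset\mathcal W_{n_q}(q)$ which is an instruction of Rule I for $(s,\psi)$.

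Take $\xi_n=W_{q(n)}$, with $q(n)\to\infty$ so slowly that $\boldsymbol\xi$ is slow, $b(\xi_n)\le\sqrt n$ for large $n$, and Lemma 7(ii) applies. Then $\operatorname{supp}\mu_{\boldsymbol\xi}\subset E$, and (7) implies (5). Proposition 6 gives the first claim.

Let $Y_q$ be the compact set of infinite concatenations of words from $\mathcal B_q$, and let $X_q=\bigcup_{j\ge0}\sigma^jY_q$. Finitely many $j$ suffice in this union, so $X_q$ is compact. The constant instruction sequence $W_q,W_q,\dots$ gives a probability measure $\mu$ on $X_q$ with $\mu[z]\le b(W_q)\varphi^s(z)$ for all $z$, by (7). So the sums in the variational principle for $X_q$ are at least $1/b(W_q)$.

Hence there is $\nu_q\in\mathcal E$ supported on $X_q$ with $D(\nu_q)\ge s$. By Birkhoff's theorem and Lemma 7(i), $\int\Phi\,d\nu_q\to\alpha$. Thus $\delta\ge s$. ∎

**Lemma 9.** *If $s>\delta$, then $Q(\tilde\varphi^s)<0$. If $s<\delta$, then $Q(\tilde\varphi^s)>0$.*

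*Proof.* If $Q(\tilde\varphi^s)\ge0$, then by (10) Lemma 8 applies to every rational number in $(0,s)$. So $\delta\ge s$.

Now let $s<t<\delta$ and fix $q$. By the definition of $\delta$ and Lemma 4(i), some $\nu\in\mathcal E$ satisfies $\int\Phi\,d\nu\in U_q$ and $h(\nu)+\Lambda_\nu(\tilde\varphi^t)\ge0$. Let $\varepsilon>0$. By the theorems of Birkhoff, Shannon–McMillan–Breiman and Kingman, for $\nu$-almost every $x$ and all large $n$,
$$x|n\in\mathcal W_n(q)\quad\text{and}\quad\tilde\varphi^t(x|n)\ge e^{-\varepsilon n}\nu[x|n].$$
So $\sum_{w\in\mathcal W_n(q)}\tilde\varphi^t(w)\ge\frac12e^{-\varepsilon n}$ for large $n$. Hence $Q(\tilde\varphi^t)\ge0$, and (10) gives $Q(\tilde\varphi^s)>0$. ∎

**Proposition 10.** *For $a\in\mathbf A_0$ we have $\dim\pi_aE\ge\delta$. If $\Phi$ is bounded, then also $\dim\pi_aE\ge s_\infty$.*

*Proof.* The first claim follows from Lemmas 8 and 9.

For the second, take a rational $s\in(0,s_\infty)$ and words $w_q\in\mathcal W_{n_q}(q)$ with $n_q\ge q$. Use Rule II with $\xi_n=w_{q(n)}$, where $q(n)\to\infty$ sufficiently slowly. Then $\boldsymbol\xi$ is slow, and Lemma 7 with $\Gamma=I$ gives $\operatorname{supp}\mu_{\boldsymbol\xi}\subset E$. By (8) and Proposition 6, $\dim\pi_aE\ge s$. ∎

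## 5. Upper bounds

The bounds in this section hold for every $a\in\mathbf A$.

We recall Falconer's covering argument. Let $s>0$ and $k=\lceil s\rceil-1$. The set $\pi_a[w]$ lies in an ellipsoid with semi-axes $\Delta\gamma_l$, where $\gamma_l=\gamma_l(T_w)$. It is therefore covered by $O(\gamma_1\cdots\gamma_k/\gamma_{k+1}^k)$ balls of radius $\gamma_{k+1}$, and its $s$-dimensional Hausdorff content is $O(\varphi^s(w))$. This has the following consequence.

**Covering principle.** *If $\sum_{w\in\mathcal V}\varphi^s(w)<\infty$ and every point of $Y\subset\Sigma$ has infinitely many prefixes in $\mathcal V$, then $\dim\pi_aY\le s$.*

**Proposition 11.** *If the system is tame, then $\dim\pi_aE\le\delta$. For any system, if $\alpha\in\mathbb R^{\mathbb N}$, then $\dim\pi_aE\le\max\{s_\infty,\delta\}$.*

*Proof.* A bound equal to $d$ is trivial, so let $\delta<s\le d$. By Lemma 9 there are $q$, $n_0$ and $\eta>0$ with
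$$\sum_{w\in\mathcal W_n(q)}\tilde\varphi^s(w)\le e^{-\eta n}\qquad(n\ge n_0).$$
Every $x\in E$ has $x|n\in\mathcal W_n(q)$ for large $n$. In the tame case the covering principle therefore gives $\dim\pi_aE\le s$.

In the second case, assume also that $s>s_\infty$, so that $Z=\sum_i\varphi^s(i)<\infty$. Fix $L>R$ with $Z^Re^{-\eta(L-R)}<1$. By Lemma 2, for $n\ge n_0$,
$$\sum_{w_1,\dots,w_L\in\mathcal W_n(q)}\varphi^s(w_1\cdots w_L)\le3^L\binom LR\big(Z^Re^{-\eta(L-R)}\big)^n. \tag{11}$$
The right side is summable in $n$.

Since $\alpha$ is finite, for $x\in E$ and $1\le l\le L$ we have
$$\tfrac1n\big(S_{ln}\Phi(x)-S_{(l-1)n}\Phi(x)\big)\to\alpha.$$
By (9), for all large $n$ the word $x|Ln$ is a concatenation of $L$ words from $\mathcal W_n(q)$. The covering principle gives $\dim\pi_aE\le s$. ∎

Propositions 10 and 11 prove (C), (D) and the first equality in (B).

**Proof of (A).** Take $\Phi=0$ and $\alpha=0$, so that $E=\Sigma$ and $\mathcal W_n(q)=I^n$. For $a\in\mathbf A_0$ we have $\dim\pi_a\Sigma=\max\{s_\infty,\delta\}$. If $s$ exceeds this number, (11) shows that $P(s)<0$. Hence $s_{\rm aff}\le\dim\pi_a\Sigma$.

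Conversely, if $s>s_{\rm aff}$, then $\sum_{w\in I^n}\varphi^s(w)<1$ for some $n$. The covering principle with $\mathcal V=\bigcup_kI^{kn}$ gives $\dim\pi_a\Sigma\le s$. ∎

## 6. The conditional variational principle

The second equality in (B) follows at once from the next proposition. The compactness argument in part (i) is a variant of [KR, §6.3].

**Proposition 12.** *Let $\Phi$ be bounded and $s>s_\infty$. Consider the statement*

$(*)$ *there are $\psi\in\mathcal F_s$ and $\mu\in\mathcal M$ with $\int\Phi\,d\mu=\alpha$, $\Lambda_\mu(\psi)>-\infty$ and $h(\mu)+\Lambda_\mu(\psi)\ge0$.*

*Then* (i) *$s<\delta$ implies $(*)$, and* (ii) *$(*)$ implies $s\le\delta$.*

*Proof.* Choose $t\in(s_\infty,s)$, and put $\theta=t/s$ and $Z=\sum_i\varphi^t(i)<\infty$. The function $r\mapsto\log\varphi^r(i)$ is concave and vanishes at $0$, so $\varphi^s(i)^\theta\le\varphi^t(i)$. Thus every $\psi\in\mathcal F_s$ satisfies
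$$\sum_{w\in I^k}\psi(w)\le\sum_{w\in I^k}\psi(w)^\theta\le Z^k.$$

Write $L_k(\mu)=-\sum_{w\in I^k}\mu[w]\log\psi(w)\ge0$. Suppose that $\Lambda_\mu(\psi)>-\infty$ and $h(\mu)+\Lambda_\mu(\psi)\ge0$. Since $h$ and $\Lambda$ are infima, $L_k(\mu)$ is finite and at most $H_k(\mu)$. Jensen's inequality gives $H_k(\mu)\le\theta L_k(\mu)+k\log Z$. Hence
$$L_k(\mu)\le H_k(\mu)\le\frac{k\log Z}{1-\theta}\qquad\text{for all }k. \tag{12}$$

(i) Choose $\nu_q\in\mathcal E$ with $\int\Phi\,d\nu_q\in U_q$ and $D(\nu_q)>s$. By Lemma 4(i), after passing to a subsequence, a single $\psi\in\mathcal F_s$ satisfies $h(\nu_q)+\Lambda_{\nu_q}(\psi)\ge0$ for all $q$. So (12) holds for every $\nu_q$.

For each $\varepsilon>0$ only finitely many letters have $\psi(i)\ge\varepsilon$. The uniform bound on $L_1(\nu_q)$ therefore makes the laws of the first letter tight. By invariance, the sequence $(\nu_q)$ is tight on $\Sigma$. Pass to a subsequence converging weakly to some $\mu\in\mathcal M$. Then $\int\Phi\,d\mu=\alpha$, and $\nu_q[w]\to\mu[w]$ for every $w$.

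Fatou's lemma gives $L_k(\mu)\le k\log Z/(1-\theta)$, so $\Lambda_\mu(\psi)>-\infty$. Moreover, $p\log(\psi(w)/p)\le\psi(w)$ for $p\ge0$, and this bound is summable over $I^k$. The reverse Fatou lemma gives
$$H_k(\mu)-L_k(\mu)\ge\limsup_q\big(H_k(\nu_q)-L_k(\nu_q)\big)\ge0.$$
Divide by $k$ and let $k\to\infty$ to obtain $(*)$.

(ii) Let $c,\Gamma$ be the quasi-multiplicativity data of $\psi$. Fix $q$ and let $k$ be large. Draw $w_1,\dots,w_N\in I^k$ independently, with probabilities $\mu[w]$.

By (12), the variable $\log(\psi(w_l)/\mu[w_l])$ is integrable with non-negative mean. By (9) and invariance, the mean of $\bar\Phi(w_l)$ lies in $U_{2q}$. By the law of large numbers, for large $N$ the following holds with probability at least $1/2$:
$$\prod_l\psi(w_l)\ge e^{-N}\prod_l\mu[w_l]\qquad\text{and}\qquad\frac1N\sum_l\bar\Phi(w_l)\in U_{2q}.$$

For each such tuple choose $\kappa_1,\dots,\kappa_N\in\Gamma$ so that $z=\kappa_1w_1\cdots\kappa_Nw_N$ satisfies $\psi(z)\ge c^N\prod_l\psi(w_l)$. Some single sequence $(\kappa_l)$ serves a set of tuples of probability at least $\frac12(\#\Gamma)^{-N}$. The corresponding words $z$ are distinct and have a common length $n\ge kN$.

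By (9) and the boundedness of $\Phi$, the first $q$ coordinates of $\bar\Phi(z)-\frac1N\sum_l\bar\Phi(w_l)$ tend to $0$ as $k\to\infty$, uniformly in $N$ and in the tuple. So for large $k$ all these words lie in $\mathcal W_n(q)$, and
$$\sum_{z\in\mathcal W_n(q)}\psi(z)\ge\frac12\Big(\frac{c}{e\,\#\Gamma}\Big)^N.$$
Letting $N\to\infty$ gives
$$\limsup_n\frac1n\log\sum_{z\in\mathcal W_n(q)}\psi(z)\ge-\frac1k\log\frac{e\,\#\Gamma}{c}.$$
Let $k\to\infty$ and then $q\to\infty$. We get $Q(\tilde\varphi^s)\ge Q(\psi)\ge0$, so $s\le\delta$ by Lemma 9. ∎

This completes the proof of Theorem 1.

## 7. Sharpness

In this section a scalar potential is identified with $(\phi,0,0,\dots)$.

### 7.1 Formula (2) fails without quasi-multiplicativity

Let $T_1=T_2=\operatorname{diag}(4^{-1},4^{-7})$ and $T_3=T_4=\operatorname{diag}(4^{-7},4^{-1})$. Let $\phi$ be the indicator of $[1]\cup[2]$.

An ergodic measure with $\int\phi\,d\nu=\alpha$ has top Lyapunov exponent $-(1+6\min\{\alpha,1-\alpha\})\log4$. Among such measures, entropy is maximised by a Bernoulli measure. Theorem 1 gives, for all $a\in\mathbf A_0$ and $\alpha\in[0,1]$,
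$$\dim\pi_aE_\phi(\alpha)=\frac{\log2-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)}{(1+6\min\{\alpha,1-\alpha\})\log4}.$$
At $\alpha=1/2$ this equals $1/4$.

Now let $\mu$ be the average of the uniform Bernoulli measures on $\{1,2\}^{\mathbb N}$ and $\{3,4\}^{\mathbb N}$. Then $\int\phi\,d\mu=1/2$ and $D(\mu)=\log2/\log4=1/2$. So $D^*$ cannot be replaced by $D$ in (B).

### 7.2 A non-tame system

Let $I=\mathbb N$ and
$$T_i=\begin{pmatrix}8^{-i}&1/4\\0&8^{-i}\end{pmatrix},$$
so that $\|T_i\|\le3/8$. For an infinite set $J\subset\mathbb N$, define the regular potential $\phi_J$ by $\phi_J(x)=0$ if $x_1\in J$ and $\phi_J(x)=x_1$ otherwise.

**Proposition 13.**

(i) *For almost every $a$ we have $\dim\pi_a\Sigma=1$, although the limit set of every finite subsystem has dimension at most $1/3$.*

(ii) *For each infinite $J$, we have $\dim\pi_aE_{\phi_J}(0)=1$ for almost every $a$.*

(iii) *For almost every $a$, there is an infinite $J$ with $\dim\pi_aE_{\phi_J}(0)\le1/3$.*

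By (ii) and (iii), there is no full-measure set of translations on which the dimensions of all level sets of regular potentials are independent of $a$. So some restriction, such as boundedness in (B) or tameness in (C), is necessary for a simultaneous formula.

*Proof.* With $b_w=8^{-(w_1+\dots+w_n)}$ we have
$$T_w=b_w\begin{pmatrix}1&\frac14\sum_l8^{w_l}\\0&1\end{pmatrix}. \tag{13}$$
Fix $s\in(1/3,1]$, so that $B=\sum_i8^{-is}<1$. By (13),
$$\sum_{w\in\{1,\dots,n\}^n}\varphi^s(w)\le B^n+n^2B^{n-1}.$$
Put $M_n(x)=\max_{l\le n}x_l$, and let $Y$ be the set of $x$ with $M_n(x)\le n$ for infinitely many $n$. The covering principle gives $\dim\pi_aY\le1/3$ for every $a$. The set $Y$ contains all bounded sequences, and hence all finite subsystems.

Over any infinite subalphabet, $\sum_i\varphi^t(i)$ diverges for $t\le1$ and converges for $t>1$, so $s_\infty=1$. Since $\tilde\varphi^s(w)=b_w^s$, Lemma 9 gives $\delta\le1/3$ for the zero potential. By Theorem 1(B), applied to the alphabet $J$, each infinite $J$ has $\dim\pi_a(J^{\mathbb N})=1$ almost surely. This proves (i), and also (ii), because $J^{\mathbb N}\subset E_{\phi_J}(0)\subset\Sigma$.

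For (iii), almost every $a$ has $\liminf_i|a_i|=0$. For such $a$, choose $J=\{j_1<j_2<\cdots\}$ with $|a_{j_{k+1}}|\le8^{-j_k}$. Let $x\in E_{\phi_J}(0)\setminus Y$. For all large $n$ we have $M_n>n\ge S_n\phi_J(x)$, which forces $M_n\in J$.

There are infinitely many $n$ with $x_{n+1}=M_{n+1}>M_n$. For large such $n$ we have $|a_{x_{n+1}}|\le8^{-M_n}$, so the second coordinate of $\pi_a(\sigma^nx)$ is $O(8^{-M_n})$. By (13),
$$|T_{x|n}\,\pi_a(\sigma^nx)|=O(n\,b_{x|n}).$$
Thus, for infinitely many prefixes $w$ of $x$, the point $\pi_ax$ lies in a ball of radius $O(|w|b_w)$ whose centre depends only on $w$ and $a$. Since $\sum_w(|w|b_w)^s=\sum_nn^sB^n<\infty$, these points form a set of dimension at most $s$. Let $s\downarrow1/3$. ∎
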